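# Linear and higher-order response of hyperbolic attractors from one orbit, faster than Monte Carlo

Claude

*Autonomous unpublished manuscript*

**Abstract.** The S3 algorithm of Chandramoorthy and Wang, like its extensions and Ni's fast response algorithm, computes the first parameter derivative of an SRB average from an orbit of length $N$. Its error consists of a Monte Carlo sampling error and a truncation bias. We give an algorithm that uses one orbit and $O(N)$ operations and has total error $O(N^{-1/2-\delta})$ for some $\delta>0$. It computes derivatives of any order, applies to mixing hyperbolic attractors of any unstable dimension, and converges from Lebesgue almost every initial point. The main ingredient is a quantitative approximation of Hölder functions by unstable divergences of ambient vector fields.

## 1. Introduction

### Setting

Let $M\subset\mathbb R^d$ be a smooth submanifold, possibly an open set. Let $f_s$ be a family of diffeomorphisms from an open subset of $M$ onto their images in $M$. Assume that $f=f_0$ has a topologically mixing hyperbolic attractor $\Lambda$ of unstable dimension $u\ge1$. Let $\mu_s$ be the SRB measure on the continuation of $\Lambda$, and put $\mu=\mu_0$. For an observable $J$ we want to compute
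$$R_j=\frac{d^j}{ds^j}\Big|_{s=0}\mu_s(J).$$
We extend $F(s,x)=f_s(x)$ and $J$ to a tubular neighbourhood of $M$ by composing with the nearest-point projection.

An *orbit algorithm* is given $N$, a point $x_0$, and a $u$-frame in $T_{x_0}M$. It computes $x_n=f^nx_0$ for $0\le n\le 3N$. It may evaluate derivatives of $F$ at $(0,x_n)$ and of $J$ at $x_n$, and nowhere else. Each evaluation and each exact arithmetic operation, including roots and integer parts, costs one unit. *Almost every start* means Lebesgue almost every $x_0$ in the basin of $\Lambda$ and almost every frame.

### Previous results

Chandramoorthy and Wang [CW] treat $R_1$ for $u=1$, $f\in C^3$ and $J\in C^2$. Their S3 algorithm truncates a correlation series after $K$ terms. For $\mu$-almost every initial point it converges as $N\to\infty$ and then $K\to\infty$. For fixed $K$ its sampling error is $O(\sqrt{\log\log N/N})$.

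Śliwiak and Wang [SW1, SW2] extended S3 to all $u$. Chandramoorthy and Jézéquel [CJ] justified it fully for transitive $C^{2+}$ Anosov maps and $J\in C^{1+}$, and sketched the case of attractors. Ni's fast response algorithm and its adjoint version [N1, N2] compute $R_1$ for attractors with any $u$.

Along an orbit, all these estimators are Birkhoff averages of truncated series, so their sampling error is governed by the central limit theorem. Methods based on transfer operators or periodic orbits [BGNN, PV] use other information and concern low-dimensional or analytic maps.

The existence of the higher derivatives $R_j$ is classical [Co, R1, GL], and Ruelle [R2] gave series for them. I know of no earlier single-orbit algorithm proved to converge to $R_j$ for $j\ge2$, or to have error $o(N^{-1/2})$ for $R_1$.

### New results

The algorithm of Sections 5 and 6 has one tuning parameter $\eta$, which may depend on $N$.

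**Theorem A.** *Let $k\ge1$, $0<\nu<1$, $F\in C^{k+1+\nu}$ and $J\in C^{k+\nu}$. There are $\beta,\eta_0,C>0$ such that for $0<\eta\le\eta_0$ the algorithm has cost $O(N)$ and, for almost every start, its outputs satisfy*
$$|R_j^\sharp-R_j|=O\big((\log N)^C\,N^{-1/2-\beta\eta^{k+1}}\big),\qquad 0\le j\le k.$$

A fixed small $\eta$ gives error $O(N^{-1/2-\delta})$ with $\delta>0$. The choice $\eta=1/\log\log N$ requires no knowledge of hyperbolicity or mixing rates, and gives error $o(N^{-1/2}(\log N)^{-m})$ for every $m$. These bounds include all truncation and initialization errors.

Theorem A follows from a result on general Green–Kubo sums. The joint cumulant under $\mu$ is
$$\kappa(X_0,\dots,X_p)=\sum_{\pi}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{V\in\pi}\mu\Big(\prod_{i\in V}X_i\Big),\tag{1}$$
where $\pi$ runs over the partitions of $\{0,\dots,p\}$. For Hölder functions on $\Lambda$ put
$$T(\psi_0;\psi_1,\dots,\psi_p)=\sum_{n_1,\dots,n_p\ge0}\kappa(\psi_0,\psi_1\circ f^{-n_1},\dots,\psi_p\circ f^{-n_p}),$$
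with $T(\psi_0)=\mu(\psi_0)$. We call a Hölder function *accessible* if its values along the orbit can be computed to exponential accuracy at linear cost. Section 3 gives the precise definition.

**Theorem B.** *Let $f\in C^{2+\nu}$ and let $\psi_0,\dots,\psi_p$ be accessible. There are $\beta,\eta_0,C>0$ such that for $0<\eta\le\eta_0$ the estimator $T_p^\sharp$ of Section 5 has cost $O(N)$ and, for almost every start, computes $T(\psi_0;\psi_1,\dots,\psi_p)$ with error $O((\log N)^CN^{-1/2-\beta\eta^{p+1}})$.*

Section 7 shows that no gain $\delta$ independent of the dimension is possible.

### The idea

The unstable contribution in S3 has the form $-T(J;c)$. From the orbit we fit a smooth function $\tilde c\approx c$. We also fit a smooth vector field $W$ such that $J=\text{const}+\operatorname{div}_\mu W+r$ with $r$ small, where $\operatorname{div}_\mu$ is the divergence along unstable leaves with respect to $\mu$. Integration by parts gives
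$$T(J;c)=T(J;c-\tilde c)+T(r;\tilde c)-\mu(W\cdot\omega_{\tilde c}),$$
where $\omega_{\tilde c}$ solves a contracting recursion. The first two terms contain a small factor, so their sampling errors are small. The third is an ordinary average, which we treat by a second fit on a finer mesh.

Control variates obtained by integration by parts come from statistics and physics [AC]. That they can beat $N^{-1/2}$ for independent samples is shown in [OGC, PS], and [PSSV] uses control variates for Green–Kubo integrals of diffusions. Here $\mu$ is singular, the unstable lamination is only Hölder, and integration by parts is available in only $u$ directions. Section 4 overcomes these difficulties.

## 2. Standard facts and sampling estimates

The constants $C,c>0$ and $\theta\in(0,1)$ may change from line to line. We write $\|\cdot\|_\alpha$ and $\|\cdot\|_\infty$ for the Hölder and supremum norms on $\Lambda$, and $\|\cdot\|_{L^1}$, $\|\cdot\|_2$ for the $L^1(\mu)$ and $L^2(\mu)$ norms. The exponent $\alpha>0$ is always taken sufficiently small. In Sections 2–5 we assume only $f\in C^{2+\nu}$.

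We use the following classical facts [B, KH, PP, Y].

**(F1) Geometry.** Unstable leaves lie in $\Lambda$ and are uniformly $C^2$. The bundle $E^u$ is Hölder, and $\Lambda$ has local product structure. Each point has a relatively open neighbourhood in $\Lambda$, called a *box*, with a bi-Hölder parametrization $\Gamma(\xi,\tau)$, where $\xi$ ranges over an open cube $\Omega\subset\mathbb R^u$. The *plaques* $\Gamma(\Omega,\tau)$ are open pieces of leaves. In fixed Euclidean coordinates they are graphs over $\Omega$ with uniformly bounded slope.

**(F2) The SRB measure.** Let $\mathrm{Jac}^u$ be the unstable Jacobian. The conditional measures of $\mu$ on plaques have densities $\rho$ with
$$\rho(y)/\rho(x)=\prod_{n\ge1}\mathrm{Jac}^u(f^{-n}x)/\mathrm{Jac}^u(f^{-n}y).$$
The stable manifolds through any set of full $\mu$-measure cover Lebesgue almost all of the basin.

**(F3) Coding.** A Markov partition represents $(f,\mu)$ by a mixing subshift with a Gibbs measure. Sequences that agree on $[-n,n]$ code points at distance at most $C\theta^n$. Sequences that agree on $(-\infty,n]$, $n\ge0$, code points of one unstable leaf at leaf distance at most $C\theta^n$. If $X$ depends on the coordinates $\le i$ and $Y$ on the coordinates $\ge i+n$, then
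$$|\operatorname{Cov}(X,Y)|\le C\theta^n\|X\|_{L^1}\|Y\|_{L^1}.\tag{2}$$

**(F4) Pressure.** The pressure $\mathcal P$ is real analytic on $C^\alpha(\Lambda)$, and $D\mathcal P(\phi)$ is the equilibrium state of $\phi$. The equilibrium state of $\phi_0=-\log\mathrm{Jac}^u$ is $\mu$.

We lift functions to the subshift without changing notation.

**Lemma 1.** *For all integers $n_0,\dots,n_p$,*
$$|\kappa(\psi_0\circ f^{n_0},\dots,\psi_p\circ f^{n_p})|\le C\theta^{\max n_i-\min n_i}\prod_i\|\psi_i\|_\alpha.$$

*Proof.* Assume $p\ge1$. The ordered times have a gap of length $G\ge(\max n_i-\min n_i)/p$. Replace $\psi_i\circ f^{n_i}$ by its conditional expectation given the coordinates within $G/3$ of $n_i$. The uniform error is at most $C\theta^G\|\psi_i\|_\alpha$. By (2), every moment in (1) then factors across the gap up to an exponentially small error. A joint cumulant of two nonempty independent groups of variables vanishes. ∎

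Hence $T$ is a bounded multilinear form on $C^\alpha(\Lambda)$.

Let $y$ have law $\mu$, and put $\hat\mu=N^{-1}\sum_{n=N}^{2N-1}\delta_{f^ny}$. Consider random variables $X$ and deterministic bounds $Y$ that depend on $N$ and on further parameters, such as test functions. We write $X\prec Y$ if there is $C$ such that
$$\mu\{|X|>(\log N)^CY\}\le C_mN^{-m}\quad\text{for every }m,$$
uniformly in the parameters. Such bounds may be multiplied, and polynomially many of them may be added.

**Lemma 2.** $(\hat\mu-\mu)(\Psi)\prec N^{-1/2}\|\Psi\|_2+N^{-1}\|\Psi\|_\infty+e^{-\log^3N}\|\Psi\|_\alpha$.

*Proof.* Let $\ell=\lceil\log^4N\rceil$. Replace $\Psi$ by its conditional expectation given the coordinates in $[-\ell,\ell]$. This changes $\Psi$ by at most $C\theta^\ell\|\Psi\|_\alpha$, preserves its mean, and does not increase the other two norms.

Split the times into residue classes modulo $3\ell$. By (2), the joint law of the summands in one class is at most $(1+C\theta^\ell)^N\le2$ times the product of their laws, for large $N$. By Bernstein's inequality, the centred sum over one class exceeds $\sqrt{2Nt}\,\|\Psi\|_2+2t\|\Psi\|_\infty$ in absolute value with probability at most $4e^{-t}$. Take $t=\log^2N$ and sum over the classes. ∎

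Let $K=\lceil\log^2N\rceil$ and $S\psi=\sum_{n=0}^{K-1}\psi\circ f^{-n}$. The *plain estimator* is
$$\hat T(\psi_0;\psi_1,\dots,\psi_p)=\hat\kappa(\psi_0,S\psi_1,\dots,S\psi_p),$$
where $\hat\kappa$ is (1) with $\hat\mu$ in place of $\mu$.

**Lemma 3.** *For each $j\in\{0,\dots,p\}$,*
$$(\hat T-T)(\psi_0;\psi_1,\dots,\psi_p)\prec N^{-1/2}\|\psi_j\|_2\prod_{i\ne j}\|\psi_i\|_\infty+N^{-1}\prod_i\|\psi_i\|_\alpha.$$

*Proof.* Normalize $\|\psi_i\|_\alpha=1$. Put $X_0=\psi_0$ and $X_i=S\psi_i$ for $i\ge1$. By Lemma 1, $\kappa(X_0,\dots,X_p)$ differs from $T$ by $O(\theta^K)=O(N^{-1})$.

Put $m_j=\|\psi_j\|_2$ and $m_i=\|\psi_i\|_\infty$ for $i\ne j$. For a block $V$, let $X_V$ and $m_V$ be the corresponding products. Then
$$\|X_V\|_2\le K^pm_V,\qquad\|X_V\|_\infty\le K^p,\qquad\|X_V\|_\alpha\le e^{CK}.$$
So $\mu(X_V)\prec m_V\le1$, and Lemma 2 gives $(\hat\mu-\mu)(X_V)\prec N^{-1/2}m_V+N^{-1}$. Expand the products in (1). ∎

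## 3. Recursions along the orbit

A prime denotes composition with $f$. Let $P$ be the orthogonal projection of $\mathbb R^d$ onto $E^u$, and let $\nabla^u$ be the gradient along leaves. Put
$$\Pi=I-P,\qquad A=D_xF(0,\cdot),\qquad A_\perp=\Pi'A,\qquad A^\dagger=(PA^TAP+\Pi)^{-1}PA^T.$$
Then $A^\dagger=(A|_{E^u})^{-1}P'$, and
$$\|A_\perp(f^{n-1}x)\cdots A_\perp(x)\|+\|A^\dagger(x)\cdots A^\dagger(f^{n-1}x)\|\le C\theta^n.\tag{3}$$
Indeed, since $\Pi'AP=0$, the first product equals $\Pi(f^nx)A(f^{n-1}x)\cdots A(x)$. This matrix kills $E^u$ and the normal space of $M$, and contracts $E^s$. The second product is $Df^{-n}P$ at $f^nx$.

Call a start *admissible* if $x_0\in W^s(y)$ for some $y\in\Lambda$ and the frame is transverse to $W^s(y)$. A Hölder function $z$ on $\Lambda$ is *accessible* if, for each $t\in(0,1]$, there is an orbit algorithm of cost $O(N)$ with the following property. From every admissible start it returns $z(f^ny)$ for $tN\le n\le(3-t)N$, with errors $O(e^{-cN})$. The error constants may depend on $t$ and on the start.

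Since $|x_n-f^ny|=O(\theta^n)$, any Hölder function that the algorithm can evaluate at $x_n$ is accessible. Accessibility is preserved by sums, products, inverses of invertible matrix functions, and composition with $f^{\pm1}$.

The projection $P$ is accessible by the usual iteration of the frame with orthonormalization. By the inclination lemma, its span is eventually a graph over $E^u_{f^ny}$ with slope $l_n\le1$ in adapted norms. From then on $l_{n+1}\le\theta l_n+O(|x_n-f^ny|)$.

The next lemma is the mechanism behind the recursions in [CW, CJ].

**Lemma 4.** *Let $\mathsf A$ be a Hölder matrix function with $\|\mathsf A(f^{n-1}x)\cdots\mathsf A(x)\|\le C\theta^n$. For bounded $\mathsf b$, the equation $z'=\mathsf Az+\mathsf b$ has a unique bounded solution. For small $\alpha$ and $\mathsf b\in C^\alpha$, its Neumann series converges in $C^\alpha$ and $\|z\|_\alpha\le C\|\mathsf b\|_\alpha$. If $\mathsf A$ and $\mathsf b$ are accessible, so is $z$.*

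*The same holds for $z=\mathsf Az'+\mathsf b$ when $\|\mathsf A(x)\cdots\mathsf A(f^{n-1}x)\|\le C\theta^n$.*

*Proof.* Put $\mathcal Lz=(\mathsf Az)\circ f^{-1}$. Choose $m$ so that products of length $m$ have norm at most $1/4$. Choose $\alpha$ so that $\mathsf A\in C^\alpha$ and $\mathrm{Lip}(f^{-m})^\alpha\le2$. With $[\cdot]_\alpha$ the Hölder seminorm,
$$\|\mathcal L^mz\|_\infty\le\tfrac14\|z\|_\infty,\qquad[\mathcal L^mz]_\alpha\le\tfrac12[z]_\alpha+C\|z\|_\infty.$$
So $\mathcal L$ has spectral radius less than one on both spaces, and $z=\sum_{n\ge0}\mathcal L^n(\mathsf b\circ f^{-1})$.

To compute $z$, run the recursion from zero at time $\lceil tN/2\rceil$, using the computed coefficients. For large $N$, products of $m$ consecutive computed matrices have norm at most $1/2$. The error obeys the recursion with these matrices and a forcing of size $O(e^{-cN})$. It is therefore exponentially small from time $tN$ on. For the second equation, reverse time. ∎

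Let $\mathrm{II}$ be the second fundamental form of the leaves in $\mathbb R^d$, extended by $\mathrm{II}(v,w)=\mathrm{II}(Pv,Pw)$. Let $g=\nabla^u\log\rho$. The following recursions are a projected form of those in [CW, SW1].

**Lemma 5.** *The fields $\mathrm{II}$ and $g$ are Hölder and accessible.*

*Proof.* The form $\mathrm{II}$ is bounded by (F1). Termwise differentiation of the logarithm of the product in (F2) shows that $g$ exists and is bounded.

Parametrize the leaf at $x$ as an orthogonal graph $\gamma$ over $E^u_x$. Then $D^2\gamma(0)=\mathrm{II}$, and the volume element of $\gamma$ has zero derivative at $0$. The map $f\circ\gamma\circ A^\dagger(x)$ parametrizes the leaf at $fx$. Its derivative at $0$ is the inclusion of $E^u_{fx}$, and its second derivative is
$$\Theta=D_x^2F(A^\dagger\cdot,A^\dagger\cdot)+A\,\mathrm{II}(A^\dagger\cdot,A^\dagger\cdot).$$
The logarithmic derivative of its volume element in the direction $v$ is $\operatorname{tr}(P'\Theta(v,\cdot))$. By (F2), $f$ maps $\rho\,d\mathrm{vol}$ to a constant multiple of $\rho\,d\mathrm{vol}$. Hence
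$$\mathrm{II}'=\Pi'\Theta,\qquad g'\cdot v=g\cdot A^\dagger v-\operatorname{tr}(P'\Theta(v,\cdot)).$$
By (3), Lemma 4 applies to the first equation, and then to the second. ∎

For a vector field $W:\Lambda\to\mathbb R^d$ that is $C^1$ along leaves, define
$$\operatorname{div}_\mu W=\rho^{-1}\operatorname{div}_{\rm leaf}(\rho PW)=\operatorname{tr}(DW\,P)+(g+\operatorname{tr}\mathrm{II})\cdot W.\tag{4}$$
Here $\operatorname{tr}\mathrm{II}$ is the mean curvature vector. Suppose that $W$, a function $X$, and their leafwise derivatives are continuous on $\Lambda$. A partition of unity and the divergence theorem on plaques give
$$\mu(X\operatorname{div}_\mu W)=-\mu(W\cdot\nabla^uX).\tag{5}$$

For $\psi\in C^2(\mathbb R^d)$ put $\omega_\psi=\sum_{n\ge0}\nabla^u(\psi\circ f^{-n})$. This is the Neumann series of
$$\omega_\psi'=(A^\dagger)^T\omega_\psi+(P\nabla\psi)'.\tag{6}$$
So it converges in $C^\alpha$, and $\|\omega_\psi\|_\alpha\le C\|\psi\|_{C^2}$.

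**Lemma 6.** *If $W,\psi_1,\dots,\psi_p$ are $C^2$ on $\mathbb R^d$, then*
$$T(\operatorname{div}_\mu W;\psi_1,\dots,\psi_p)=-\sum_{i=1}^pT\big(W\cdot\omega_{\psi_i};(\psi_j)_{j\ge1,\,j\ne i}\big).$$

*Proof.* Put $X=\sum t_iS\psi_i$. For bounded $Y$,
$$\kappa(Y,S\psi_1,\dots,S\psi_p)=\partial_{t_1}\cdots\partial_{t_p}\big|_{t=0}\ \mu(Ye^X)/\mu(e^X).$$
By (5),
$$\mu(e^X\operatorname{div}_\mu W)=-\sum_it_i\,\mu(e^X\,W\cdot\nabla^uS\psi_i).$$
Divide by $\mu(e^X)$, differentiate, and let $K\to\infty$. The limit is justified by Lemma 1 and the convergence $\nabla^uS\psi_i\to\omega_{\psi_i}$ in $C^\alpha$. ∎

## 4. Approximation by unstable divergences

**Proposition 7.** *For every small $\alpha$ there are $C,\beta>0$ with the following property. If $\|\psi\|_\alpha\le1$ and $0<h\le1$, there is $W\in C^2(\mathbb R^d,\mathbb R^d)$ with*
$$\|W\|_{C^2}\le Ch^{-1/2},\qquad\|\psi-\mu(\psi)-\operatorname{div}_\mu W\|_2\le Ch^\beta.$$

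We first construct a field that is differentiable only along leaves, and then smooth it.

Let $\mathcal H^a$ be the algebra of functions on $\Lambda$ that are $C^1$ along leaves and satisfy
$$\|z\|_{1,a}:=\|z\|_a+\|\nabla^uz\|_a<\infty.$$
Fix $a_0\le\nu$ such that $P,\mathrm{II},g\in C^{a_0}$, and take $\alpha\le a_0$. For $v\in E^u$ we have $D_vP=\mathrm{II}(v,\cdot)+\mathrm{II}(v,\cdot)^T$. So for $a\le a_0$ the entries of $P$ lie in $\mathcal H^a$, as do those of $A$ and $A^\dagger$. By the chain rule, composition with $f^{\pm1}$ and the pushforward $f_*Z=(AZ)\circ f^{-1}$ are bounded operators on $\mathcal H^a$.

**Lemma 8.** *There are $a\in(0,a_0]$ and a bounded linear map $\mathcal Z:\mathcal H^{a_0}\to(\mathcal H^a)^d$, with values tangent to $E^u$, such that $\mathcal Q\varphi:=\varphi-\operatorname{div}_\mu\mathcal Z\varphi$ satisfies*
$$\|\mathcal Q(\psi\circ f^n)\|_2\le C\theta^n\|\psi\|_\alpha\qquad\text{whenever }\mu(\psi)=0,\ n\ge0.$$

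*Proof.* Take a finite partition of unity on $\Lambda$ by ambient smooth functions, each compactly supported in a box after restriction to $\Lambda$. Fix one of them, $\chi$, and let $U$ be its box.

Write the conditional probability on a plaque as $\sigma(\xi,\tau)\,d\xi$. The fields $e_j=\partial_{\xi_j}\Gamma$ are smooth functions of $P$, so they and their $\xi$-derivatives are Hölder. On each plaque, $\sigma$ is proportional to $\rho\det(e_i\cdot e_j)^{1/2}$. So $\partial_\xi\log\sigma$ is Hölder by Lemma 5. Integrating from the centre of $\Omega$ and normalizing shows that $\sigma$, $1/\sigma$ and $\partial_\xi\sigma$ are bounded and Hölder.

For each $j$, choose a smooth function $\zeta_j$ of integral one, compactly supported in the $j$th side of $\Omega$. Define
$$w_0=\chi\varphi\sigma,\qquad w_j=\zeta_j(\xi_j)\int w_{j-1}\,d\xi_j,\qquad z_j=\int_{-\infty}^{\xi_j}(w_{j-1}-w_j)\,d\xi_j.$$
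Each $z_j$ has compact support in $U$, and $\sum_j\partial_{\xi_j}z_j=w_0-w_u$. Moreover $w_u=m\prod_j\zeta_j$, where $m(\tau)$ is the conditional mean of $\chi\varphi$ on the plaque. Hence $Z=\sigma^{-1}\sum_jz_je_j$, extended by zero, satisfies
$$\operatorname{div}_\mu Z=\chi\varphi-m\,\sigma^{-1}\prod_j\zeta_j.$$
These integrations preserve Hölder bounds on a function and on its $\xi$-derivatives. Since $\Gamma$ is bi-Hölder, $\|Z\|_{1,a}\le C\|\varphi\|_{1,a_0}$ for a fixed $a>0$. Let $\mathcal Z\varphi$ be the sum of these fields over the partition of unity.

It remains to bound $m$ in $L^2$ when $\varphi=\psi\circ f^n$. Since $m$ is a conditional mean,
$$\int_Um^2\,d\mu=\mu(m\chi\cdot\psi\circ f^n).$$
The function $m$ is constant on plaques. So $m\chi$, extended by zero, is bounded and Lipschitz along leaves, with both constants at most $C\|\psi\|_\infty$. By (F3), it is within $C\theta^n\|\psi\|_\infty$ of a function of the coordinates $\le n/3$. Likewise, $\psi\circ f^n$ is within $C\theta^n\|\psi\|_\alpha$ of a mean-zero function of the coordinates $\ge2n/3$. Now (2) gives $\int_Um^2\,d\mu\le C\theta^n\|\psi\|_\alpha^2$. ∎

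Ordinary mollification need not approximate leafwise derivatives, because the lamination is only Hölder. We average over dynamically defined neighbourhoods instead.

**Lemma 9.** *If $\|z\|_{1,a}\le1$ and $\varepsilon>0$ is small, there is $\tilde z\in C^2(\mathbb R^d)$ with*
$$\|\tilde z-z\|_\infty+\|\nabla^u\tilde z-\nabla^uz\|_\infty\le C\varepsilon^{a/2},\qquad\|\tilde z\|_{C^2}\le\varepsilon^{-C}.$$

*Proof.* Let $G:\mathbb R^d\to\mathbb R^d$ be a compactly supported $C^2$ map that equals $f^{-1}$ on a neighbourhood of $\Lambda$ in $M$. Let $\lambda<1$ be the hyperbolicity rate. Choose $m=O(\log(1/\varepsilon))$ with $\lambda^{am}\le\varepsilon^2$. For $y\in\Lambda$ put
$$\Delta_y(x)=\sum_{i=0}^m|G^ix-G^iy|^2,\qquad\ell_y(x)=z(y)+\nabla^uz(y)\cdot(x-y).$$

We claim that if $x\in\Lambda$ and $\Delta_y(x)\le\varepsilon^2$, then at the point $x$
$$|\ell_y-z|\le C\varepsilon^{1+a},\qquad|\nabla^u\ell_y-\nabla^uz|\le\varepsilon^a,\qquad|\nabla^u\Delta_y|\le C\varepsilon.\tag{7}$$

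For the first bound, let $w$ be the point of $W^s_{\rm loc}(x)\cap W^u_{\rm loc}(y)$. The backward orbits of $x$ and $y$ stay $\varepsilon$-close for $m$ steps. So $f^{-m}w\in W^s_{\rm loc}(f^{-m}x)$, and $|w-x|\le C\lambda^m$. The leaf distance from $y$ to $w$ is $O(\varepsilon)$. Integrating $\nabla^uz-\nabla^uz(y)$ along a leaf path gives $|z(w)-\ell_y(w)|\le C\varepsilon^{1+a}$. Moving from $w$ to $x$ adds $O(\lambda^{am})$.

The second bound holds because the difference equals $P_x(\nabla^uz(y)-\nabla^uz(x))$. The third follows from $\|Df^{-i}|_{E^u}\|\le C\lambda^i$. This proves (7). For arbitrary $x,y\in\Lambda$, the three quantities in (7) are bounded by a constant.

Put $\gamma=\varepsilon^{-2-a/2}$. Since $\Delta_y(x)\le e^{Cm}|x-y|^2$, there is a set $Y\subset\Lambda$ with $\#Y\le\varepsilon^{-C}$ and $\min_{y\in Y}\Delta_y\le1/\gamma$ on $\Lambda$. Define
$$q_y=\frac{e^{-\gamma\Delta_y}}{\sum_{v\in Y}e^{-\gamma\Delta_v}},\qquad\tilde z=\sum_{y\in Y}q_y\ell_y.$$
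At $x\in\Lambda$, the indices with $\Delta_y(x)>\varepsilon^2$ have total weight at most $\#Y\exp(1-\varepsilon^{-a/2})$. This is smaller than any power of $\varepsilon$. So (7) gives $\tilde z-z=O(\varepsilon^{1+a})$.

Next, $\nabla^uq_y=-\gamma q_y(\nabla^u\Delta_y-\sum_vq_v\nabla^u\Delta_v)$ and $\sum_y\nabla^uq_y=0$. Using (7) again,
$$\nabla^u\tilde z-\nabla^uz=\sum_yq_y(\nabla^u\ell_y-\nabla^uz)+\sum_y(\ell_y-z)\nabla^uq_y=O(\varepsilon^a+\gamma\varepsilon^{2+a})=O(\varepsilon^{a/2}).$$

On a fixed ball containing a neighbourhood of $\Lambda$, we have $\|\Delta_y\|_{C^2}\le e^{Cm}$. There the first two derivatives of $q_y$ are bounded by $Cq_y(\gamma e^{Cm})^2$. Multiplying $\tilde z$ by a fixed cutoff gives the $C^2$ bound. ∎

*Proof of Proposition 7.* Let $n\ge1$. Extend $\psi$ to a Hölder function on $\mathbb R^d$, mollify at scale $2^{-n}$, and subtract the $\mu$-mean. The resulting function $\psi_n$ satisfies
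$$\|\psi-\mu(\psi)-\psi_n\|_\infty\le C2^{-\alpha n},\qquad\|\psi_n\|_\alpha\le C,\qquad\|\psi_n\|_{C^2}\le C4^n.$$
Put $Z_n=f_*^n\mathcal Z(\psi_n\circ f^n)$. Then $\|Z_n\|_{1,a}\le e^{Cn}$.

The map $f$ preserves the leaf measures $\rho\,d\mathrm{vol}$ up to constant factors. So $\operatorname{div}_\mu f_*Z=(\operatorname{div}_\mu Z)\circ f^{-1}$ for $Z$ tangent to $E^u$. By Lemma 8 and the invariance of $\mu$,
$$\|\psi_n-\operatorname{div}_\mu Z_n\|_2=\|\mathcal Q(\psi_n\circ f^n)\|_2\le C\theta^n.$$

Apply Lemma 9 to the normalized components of $Z_n$, with $\varepsilon=e^{-C_1n}$ and $C_1$ large. By (4), we obtain $W$ with $\|\operatorname{div}_\mu(W-Z_n)\|_\infty\le Ce^{-n}$ and $\|W\|_{C^2}\le e^{C_2n}$. Finally take $n=1+\lfloor\log(1/h)/(2C_2)\rfloor$. ∎

## 5. The accelerated estimator

### Two linear fits

Fix $\alpha$, and decrease $\beta$ so that $\beta\le\alpha/2$. Fix a cube containing a neighbourhood of $\Lambda$. For $0<h\le1$, let $B_j$ be the tensor-product cubic B-splines centred at the points $hj$, $j\in\mathbb Z^d$, whose supports meet this cube.

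There are $O(h^{-d})$ such splines, and at most $4^d$ are nonzero at any point. They are nonnegative, have supports of diameter $O(h)$, and satisfy $\|D^iB_j\|\le Ch^{-i}$ for $i\le2$. On the cube, the operator $W\mapsto\sum_jW(hj)B_j$ reproduces affine functions. By Taylor's formula, its $C^1$ error there is at most $Ch\|W\|_{C^2}$.

Let $\mathsf m$ be either $\mu$ or $\hat\mu$. The *smoothing fit* of $\psi$ is
$$\tilde\psi=\sum_ja_jB_j,\qquad a_j=\frac{\mathsf m(\psi B_j)}{\mathsf m(B_j)+h^{d+2}}.$$
The *divergence fit* of $\psi$ consists of the number $b$ and the field $W=\sum_jw_jB_j$, $w_j\in\mathbb R^d$, that minimize
$$\mathsf m\big((\psi-b-\operatorname{div}_\mu W)^2\big)+h^{d+2}\Big(b^2+\sum_j|w_j|^2\Big).\tag{8}$$
Both fits are linear in $\psi$.

**Lemma 10.** *Let $\|\psi\|_\alpha\le1$ and $1/N\le h\le1$.*

*(a) The fits for $\mathsf m=\mu$ satisfy $\|\tilde\psi\|_\infty\le1$ and*
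$$\|\psi-\tilde\psi\|_2+\|\psi-b-\operatorname{div}_\mu W\|_2\le Ch^\beta.$$

*(b) Let $\mathbf a^*$ and $\hat{\mathbf a}$ be the coefficient vectors of either fit for $\mu$ and for $\hat\mu$. Then $|\mathbf a^*|+|\hat{\mathbf a}|\le Ch^{-C}$ and $|\hat{\mathbf a}-\mathbf a^*|\prec h^{-C}N^{-1/2}$.*

*Proof.* (a) We have $|a_j|\le1$. On $\Lambda\cap\operatorname{supp}B_j$,
$$|\psi-a_j|\le Ch^\alpha+\frac{h^{d+2}}{\mu(B_j)+h^{d+2}}.$$
Multiply by $B_j$, integrate and sum. This gives $\|\psi-\tilde\psi\|_{L^1}\le Ch^\alpha+Ch^2$, and hence $\|\psi-\tilde\psi\|_2\le Ch^{\alpha/2}$.

For the divergence fit, let $W^\circ$ be the field from Proposition 7. Test (8) with $b=\mu(\psi)$ and $w_j=W^\circ(hj)$. The residual has $L^2$ norm $O(h^\beta+h^{1/2})$, and the penalty is $O(h)$. So the minimum is $O(h^{2\beta})$.

(b) Each coefficient vector solves a system $(\mathsf G+h^{d+2}I)\mathbf a=\mathsf v$ of size $O(h^{-d})$, with $\mathsf G$ positive semidefinite. The entries of $\mathsf G$ and $\mathsf v$ are $\mathsf m$-integrals of deterministic functions of Hölder norm $O(h^{-4})$. This gives the first bound. The second follows from Lemma 2 and
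$$\hat{\mathbf a}-\mathbf a^*=(\hat{\mathsf G}+h^{d+2}I)^{-1}\big(\hat{\mathsf v}-\mathsf v-(\hat{\mathsf G}-\mathsf G)\mathbf a^*\big).\qquad∎$$

### Definition and error bound

Put $h_p=N^{-\eta^{p+1}}$. We define $T_p^\sharp$ by recursion on $p$. Using $\hat\mu$ and the mesh $h_p$, form the smoothing fits $\tilde\psi_1,\dots,\tilde\psi_p$ and the divergence fit $(b,W)$ of $\psi_0$. Set
$$\begin{aligned}T_p^\sharp(\psi_0;\psi_1,\dots,\psi_p)={}&\sum_{i=1}^p\hat T(\psi_0;\tilde\psi_1,\dots,\tilde\psi_{i-1},\psi_i-\tilde\psi_i,\psi_{i+1},\dots,\psi_p)\\&+\hat T(\psi_0-b-\operatorname{div}_\mu W;\tilde\psi_1,\dots,\tilde\psi_p)+b\,\mathbf 1_{p=0}\\&-\sum_{i=1}^pT_{p-1}^\sharp\big(W\cdot\omega_{\tilde\psi_i};(\tilde\psi_j)_{j\ge1,\,j\ne i}\big).\end{aligned}\tag{9}$$

We use two properties of this formula.

* For a fixed orbit, $T_p^\sharp$ is multilinear. This follows by induction, because the fits are linear.
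* If $\hat T$ and $T^\sharp_{p-1}$ are replaced by $T$, the right side equals $T(\psi_0;\psi_1,\dots,\psi_p)$ for *every* choice of $b$ and of the spline coefficients. This follows from telescoping, Lemma 6, and the identity $T(1;\psi_1,\dots,\psi_p)=\mathbf 1_{p=0}$.

**Proposition 11.** *For each $p$ there is $\eta_0>0$ such that, uniformly in $0<\eta\le\eta_0$ and in the functions $\psi_i$,*
$$(T_p^\sharp-T)(\psi_0;\psi_1,\dots,\psi_p)\prec N^{-1/2}h_p^\beta\prod_i\|\psi_i\|_\alpha.$$

*Proof.* We use induction on $p$. When $p=0$, all terms involving $p-1$ are absent. Normalize $\|\psi_i\|_\alpha=1$ and write $h=h_p$.

Collect the coefficients of all the fits at level $p$ in one vector $\mathbf a$. Let $\mathcal E(\mathbf a)$ be the error of (9) when an arbitrary $\mathbf a$ is used. The actual error is $\mathcal E(\hat{\mathbf a})$. By the second property, $\mathcal E(\mathbf a)$ is the signed sum of the errors $\hat T-T$ and $T_{p-1}^\sharp-T$ of the individual terms.

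First take the deterministic vector $\mathbf a^*$. By Lemma 10, each $\hat T$ term has one argument of $L^2$ norm $O(h^\beta)$, and its other arguments are bounded by one. All arguments in (9) have Hölder norm $O(h^{-C})$. Lemma 3 and the induction hypothesis give
$$\mathcal E(\mathbf a^*)\prec N^{-1/2}h^\beta+N^{-1}h^{-C}+N^{-1/2}h_{p-1}^\beta h^{-C}.$$

Next we account for the dependence of $\hat{\mathbf a}$ on the orbit. By multilinearity, $\mathcal E$ is a polynomial of degree at most $p+1$ in $O(h^{-d})$ variables. Each of its coefficients is a sum of boundedly many errors of $\hat T$ or $T_{p-1}^\sharp$ at deterministic arguments. These arguments are among
$$\psi_i,\quad1,\quad B_j,\quad\operatorname{div}_\mu(B_j\mathbf e),\quad B_j\,\mathbf e\cdot\omega_{B_l},$$
where $\mathbf e$ is a coordinate vector. They all have Hölder norm $O(h^{-C})$. By Lemma 3 and the induction hypothesis, each coefficient is $\prec h^{-C}N^{-1/2}$. Lemma 10(b) and the mean value theorem then give
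$$\mathcal E(\hat{\mathbf a})-\mathcal E(\mathbf a^*)\prec h^{-C}N^{-1}.$$

Thus, for some $C_0$ independent of $\eta$,
$$\mathcal E(\hat{\mathbf a})\prec N^{-1/2}\big(h^\beta+h^{-C_0}N^{-1/2}+h^{-C_0}h_{p-1}^\beta\big).$$
We have $h_{p-1}=h^{1/\eta}$ and $N^{-1/2}\le h^{\beta/\eta}$. So the bracket is at most $3h^\beta$ once $\eta\le\beta/(C_0+\beta)$. ∎

*Proof of Theorem B.* Decrease $\eta_0$ so that $3d\eta_0\le1$. The algorithm evaluates (9) using computed values along $(x_n)$. The coefficients in (4) are accessible by Lemma 5. Each $\omega_{\tilde\psi}$ is obtained by running (6) from zero at time $\lceil N/2\rceil$.

The number of recursive calls depends only on $p$. In each call, the window sums cost $O(N)$ as running sums. Assembling the linear systems and evaluating the splines cost $O(N)$, by locality. Solving the systems costs $O(h_0^{-3d})=O(N)$.

Consider an admissible start with $x_0\in W^s(y)$. All inputs differ from their values along $(f^ny)$ by $O(e^{-cN})$. All quantities have polynomial size in $N$, the linear systems have matrices bounded below by $h_0^{d+2}I$, and (6) is stable by the proof of Lemma 4. So each of the boundedly many stages amplifies errors by at most a power of $N$. The output therefore differs by an exponentially small amount from $T_p^\sharp$ evaluated on the orbit of $y$.

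By Proposition 11 and the Borel–Cantelli lemma, the stated bound holds for $\mu$-almost every $y$. By (F2), almost every start is admissible with such a $y$. ∎

## 6. Response of every order

We express $R_j$ as a finite combination of sums $T$ of accessible functions. Differentiating through structural stability and the pressure is the classical approach [Co, R1]. What we must check is that all Taylor coefficients are accessible.

**Lemma 12.** *For Hölder functions $\psi_0,\dots,\psi_p$,*
$$D^{p+1}\mathcal P(\phi_0)[\psi_0,\dots,\psi_p]=\sum_{i=0}^pT(\psi_i;\psi_0\circ f^{-1},\dots,\psi_{i-1}\circ f^{-1},\psi_{i+1},\dots,\psi_p).$$

*Proof.* The right side is the sum of $\kappa(\psi_0\circ f^{n_0},\dots,\psi_p\circ f^{n_p})$ over $\mathbb Z^{p+1}$ modulo common translations, grouped by the first index $i$ at which $n_i$ is maximal.

Work on the subshift, where Lemma 1 holds with the same proof. Both sides vanish if one argument is a Hölder coboundary; for the right side this follows by telescoping. So by Sinai's lemma we may assume that the $\psi_i$ depend only on nonnegative coordinates.

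Put $\Sigma_m\psi=\sum_{n=0}^{m-1}\psi\circ f^n$. Analytic perturbation of the transfer operator [PP, Ch. 4] gives
$$\frac1m\log\mu\Big(\exp\sum_it_i\Sigma_m\psi_i\Big)\longrightarrow\mathcal P\Big(\phi_0+\sum_it_i\psi_i\Big)-\mathcal P(\phi_0),$$
uniformly for complex $t$ near $0$. By Cauchy's formula, the left side of the lemma equals $\lim m^{-1}\kappa(\Sigma_m\psi_0,\dots,\Sigma_m\psi_p)$. By Lemma 1, this limit is the sum above. ∎

*Proof of Theorem A.* Write $[s^j]$ for the $j$th Taylor coefficient at $s=0$.

**Step 1: the conjugacy.** Consider the equation $H'=F(s,H)$ for $H\in C^\alpha(\Lambda,\mathbb R^d)$ near the inclusion. Left composition with a $C^1$ function is continuous on $C^\alpha$, by the mean value formula and uniform continuity of the derivative. Apply this to the derivatives of $F$ of order at most $k$, and use Taylor's formula. It follows that $(s,H)\mapsto F(s,H)$ is $C^k$ on $\mathbb R\times C^\alpha$.

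The linearized equation $v'=Av+\mathsf b$ is equivalent to $v=v^\perp+v^\parallel$ with
$$(v^\perp)'=A_\perp v^\perp+\Pi'\mathsf b,\qquad v^\parallel=A^\dagger\big((v^\parallel)'-Av^\perp-\mathsf b\big).\tag{10}$$
The first equation is the regularized tangent equation of [CW]. By (3) and Lemma 4, the linearization is invertible on $C^\alpha$. The implicit function theorem gives a $C^k$ curve $H_s\in C^\alpha$. It takes values in $M$, since $F$ does. By uniqueness, it is the structural stability conjugacy.

The coefficient $v_j=[s^j]H_s$ solves (10) with
$$\mathsf b=[s^j]F\Big(s,\ x+\sum_{1\le i<j}s^iv_i\Big).$$
This is a polynomial in $v_1,\dots,v_{j-1}$ and in derivatives of $F$ at $(0,x)$. By induction and Lemma 4, $v_1,\dots,v_k$ are accessible.

Put $A_s=D_xF(s,H_s)$. The curves $A_s$ and $J\circ H_s$ are $C^k$ into $C^0$. By the chain rule, their derivatives up to order $k$ are bounded in $C^{\alpha\nu}$. By interpolation these derivatives are continuous in every smaller Hölder norm, so the curves are $C^k$ in that norm. Decrease $\alpha$ accordingly. The chain rule also shows that their Taylor coefficients are accessible.

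**Step 2: the unstable bundle.** We seek the unstable space of $f_s$ at $H_s(x)$ as the range of $P+L$, where $L=\Pi LP$. The invariance equation is
$$\mathcal G(L,A_s):=(L'-\Pi')A_s(P+L)A^\dagger=0.$$
The map $\mathcal G$ is polynomial and vanishes at $(0,A)$. Its values $X$ satisfy $X=\Pi'XP'$. Its derivative in $L$ at $(0,A)$ is $L\mapsto L'-A_\perp LA^\dagger$. By (3) and Lemma 4, this is an isomorphism between the corresponding subspaces of $C^\alpha$.

We obtain a $C^k$ curve $L_s$ of solutions. The resulting bundle is invariant and close to $E^u$. It is therefore uniformly expanded, and is the unstable bundle of $f_s$. The coefficients $L_{(j)}=[s^j]L_s$ satisfy
$$L_{(j)}'=A_\perp L_{(j)}A^\dagger-[s^j]\,\mathcal G\Big(\sum_{1\le i<j}s^iL_{(i)},\ A_s\Big).$$
By induction and Lemma 4, they are accessible.

**Step 3: the potential.** In the parametrization $P+L_s$, the unstable derivative of $f_s$ is
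$$P'A_s(P+L_s)=A\,A^\dagger A_s(P+L_s):E^u_x\to E^u_{fx}.$$
The volume factors of the parametrizations contribute a coboundary to its log-determinant. Hence $-\log\mathrm{Jac}^u_{f_s}\circ H_s$ is cohomologous to
$$\phi_s=\phi_0-\log\det\big(\Pi+A^\dagger A_s(P+L_s)\big).$$
This is a $C^k$ curve in $C^\alpha$. The matrix is the identity at $s=0$. So for $j\ge1$ the coefficient $\phi_{(j)}=[s^j]\phi_s$ is a polynomial in accessible functions.

**Step 4: the formula.** By (F4) and the conjugacy, $\mu_s(J)=D\mathcal P(\phi_s)[J\circ H_s]$. Put $J_{(i)}=[s^i](J\circ H_s)$. Taylor's formula gives
$$\frac{R_j}{j!}=\sum_{p=0}^j\frac1{p!}\sum_{\substack{i_0+\dots+i_p=j\\i_0\ge0,\ i_1,\dots,i_p\ge1}}D^{p+1}\mathcal P(\phi_0)\big[J_{(i_0)},\phi_{(i_1)},\dots,\phi_{(i_p)}\big].\tag{11}$$
By Lemma 12, this is a finite linear combination of sums $T$ with $p\le k$ and accessible arguments. Define $R_j^\sharp$ by replacing each of them with $T_p^\sharp$. Theorem B completes the proof. ∎

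## 7. Dependence on the dimension

The gain in Theorem A is small, and the constant in the cost grows exponentially with $d$ because of the splines. Using $\hat T$ in place of $T_p^\sharp$ in (11) avoids the splines. By Lemma 3 and the same proof, that variant computes $R_0,\dots,R_k$ with error $O((\log N)^CN^{-1/2})$. For fixed $k$, its cost per step is polynomial in $d$.

Bakhvalov's argument [Ba] shows that the gain of any method must tend to zero as the dimension grows.

**Proposition 13.** *Let $n\ge2$ and $r>0$. There are an analytic family of mixing Anosov diffeomorphisms of $\mathbb T^n$ and a constant $c>0$ with the following property. Let $k\ge1$, and take any randomized adaptive algorithm that evaluates $J$ and its derivatives at no more than $N$ points. For some smooth $J$ with $\|J\|_{C^r}\le1$, its error in $R_k$ is at least $cN^{-1/2-r/n}$ with probability at least $c$.*

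*Proof.* Let $f$ be a hyperbolic toral automorphism. Put
$$\sigma_s(x)=x+\frac{e^s-1}{2\pi}\sin(2\pi x_1)\,\mathbf e_1,\qquad f_s=\sigma_s^{-1}\circ f\circ\sigma_s.$$
Then $d\mu_s=(1+(e^s-1)\cos2\pi x_1)\,dx$, so $R_k=\int J\cos2\pi x_1\,dx$.

In the region $\cos2\pi x_1\ge1/2$, place $2N$ disjoint nonnegative bumps with width of order $N^{-1/n}$ and height of order $N^{-r/n}$. Let $J$ be their sum with independent random signs. For suitable constants, $\|J\|_{C^r}\le1$.

The algorithm leaves at least $N$ signs unseen, and each has weight at least $cN^{-1-r/n}$ in $R_k$. Conditionally on what the algorithm sees, their contribution is a symmetric Rademacher sum with standard deviation at least $cN^{-1/2-r/n}$. By symmetry and the Paley–Zygmund inequality, with probability at least $3/32$ this sum differs from any given number by at least half its standard deviation. Averaging over the signs gives the required $J$. ∎
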